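\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{\bf Caps and Dense Hypergraphs of Girth Seven}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\em girth} of a hypergraph is the length of its shortest Berge cycle. An $r$-uniform hypergraph of girth at least seven on $n$ vertices has $O(n^{4/3})$ edges, and the exponent $4/3$ is conjectured to be correct for every $r$. This is known only for graphs. For $r\geq 3$, the deletion method gives the exponent $6/5$, and a construction from generalized octagons gives $11/9$ (Parvatov, 2026).

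We construct, for every $r\geq 3$, hypergraphs of girth at least seven with $n^{5/4-o(1)}$ edges. The construction uses a bilinear map twisted by the Frobenius automorphism of $\F_{p^m}$. The resulting hypergraph does have short cycles, but every one of them produces three points that are collinear over the prime field. All these cycles are then removed at once by restricting the edges with a Behrend-type set that has no three collinear points. The conjectured exponent $4/3$ remains open.
\end{abstract}

\section{Introduction}

How many edges can a graph on $n$ vertices have if it contains no short cycles? Bondy and Simonovits~\cite{BS} showed that forbidding the cycle of length $2k$ allows only $O(n^{1+1/k})$ edges. This order is known to be attained for $k=2,3,5$, by the incidence graphs of generalized polygons (see~\cite{Benson} and the survey~\cite{Ver}).

Much less is known for hypergraphs. Already for triangles the question is the $(6,3)$-problem of Ruzsa and Szemer\'edi~\cite{RS}, in which the best constructions come from Behrend's dense sets of integers with no three-term progressions~\cite{Behrend}. This paper deals with cycles of length at most six, the next case after four-cycles in which the answer for graphs is known.

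\subsection{Hypergraphs of Large Girth}

A {\em Berge cycle} of length $\ell\geq 2$ consists of $\ell$ distinct edges $e_1,\ldots,e_\ell$ and $\ell$ distinct vertices, the $j$th of which lies in $e_{j-1}\cap e_j$, where $e_0=e_\ell$. A hypergraph has {\em girth at least $g$} if it has no Berge cycle of length smaller than $g$. Let $\ex_r(n,g)$ denote the largest number of edges in an $r$-uniform hypergraph on $n$ vertices with girth at least $g$. Keeping one pair of vertices from each edge gives a graph of girth at least $g$, so the upper bounds for graphs apply to every $r$. They are conjectured to have the correct exponent.

\begin{conjecture}[see~\cite{SV,Ver}]\label{conj:girth}
For all integers $r\geq 2$ and $\ell\geq 3$,
$$\ex_r(n,\ell+1)=n^{1+1/\lfloor \ell/2\rfloor-o(1)}.$$
\end{conjecture}

The case $\ell=3$ is due to Ruzsa and Szemer\'edi~\cite{RS} and to Erd\H{o}s, Frankl, and R\"odl~\cite{EFR}. For $\ell=4$, Lazebnik and Verstra\"ete~\cite{LV} determined the asymptotics when $r=3$, and a lower bound of $n^{3/2-o(1)}$ for larger $r$ is attributed to Ruzsa (see~\cite{TV}). For $\ell=5$ and $r\geq 3$, Conlon, Fox, Sudakov, and Zhao~\cite{CFSZ} proved an upper bound of $o(n^{3/2})$, so the $o(1)$ term cannot be dropped in general.

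For $\ell=6$ the conjectured exponent is $4/3$. When $r\geq 3$, deleting an edge from every short cycle of a random hypergraph gives $\ex_r(n,7)=\Omega(n^{6/5})$. Recently, Parvatov~\cite{Parvatov} substituted generalized polygons into one another and obtained $n^{11/8-o(1)}$ edges for girth six and $n^{11/9-o(1)}$ edges for girth eight. The latter is the best published lower bound on $\ex_r(n,7)$ that we know of.

\subsection{Caps}

A {\em cap} in $\F_p^m$ is a set with no three distinct points on an affine line. Equivalently, for every ratio $\theta\in\F_p\setminus\{0,1\}$, it contains no solution of
\begin{equation}\label{eq:triple}
z=(1-\theta)x+\theta y
\end{equation}
with $x\neq y$. Products of elliptic quadrics give caps of size about $p^{2m/3}$. On the other hand, Ellenberg and Gijswijt~\cite{EG} proved that for every odd prime $p$ the size of a cap is at most $p^{(1-c_p)m}$, where $c_p>0$ tends to zero as $p$ grows.

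Behrend's construction rests on the fact that a real line meets a sphere in at most two points. It gives very dense sets with no solution of~(\ref{eq:triple}) when $\theta$ is a fixed rational number and $p$ is large. Yekhanin~\cite{Yekhanin} extended this to any fixed finite set of real algebraic ratios, and used it to construct codes of fixed distance. In our application all the $p-2$ ratios occur, so we need an actual cap.

\subsection{Our Contribution}

Our main result raises the exponent for girth seven to $5/4$, in every uniformity.

\begin{theorem}\label{thm:main}
For every integer $r\geq 3$, every $\eps>0$, and every sufficiently large $n$,
$$\ex_r(n,7)\geq n^{5/4-\eps}.$$
\end{theorem}

\noindent
This falls short of Conjecture~\ref{conj:girth}, which remains open for $\ell=6$ and $r\geq 3$. The heart of the proof is the following reduction to caps.

\begin{theorem}\label{thm:reduction}
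For every $r\geq 4$ there exists $p_0$ for which the following holds. Let $p>p_0$ and $m>2p+2$ be primes, put $q=p^m$, and suppose that $\F_p^m$ contains a cap of size $\alpha q$. Then there is an $r$-uniform hypergraph of girth at least seven with $rq^4$ vertices and at least $\alpha^r q^5$ edges.
\end{theorem}

The edges of the hypergraph are points of $\F_q^5$, and its vertices are the orbits of $r$ actions of the additive group of $\F_q$. A short cycle is described by a vector of steps that satisfies three linear equations, one quadratic equation, and a copy of the quadratic equation twisted by the map $t\mapsto t^p$. We show that these equations force certain steps to be proportional over $\F_p$, and a cap rules this out. The pair of an equation and its twist comes from the rank-metric codes of Delsarte~\cite{Delsarte} and Gabidulin~\cite{Gabidulin}. The norm argument in Lemma~\ref{lemma:two} is the one behind Sheekey's twisted version of these codes~\cite{Sheekey}. Taking $m$ prime in order to push solutions into the prime field is a device of Yekhanin and Dumer~\cite{YD}.

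Theorem~\ref{thm:reduction} needs caps that are much larger than the algebraic ones. We know of no published source for the following auxiliary statement, so we prove it in full.

\begin{theorem}\label{thm:caps}
For every $\eps>0$ there are arbitrarily large primes $p$ such that, for every sufficiently large $m$, the space $\F_p^m$ contains a cap of size at least $p^{(1-\eps)m}$.
\end{theorem}

\noindent
Its proof uses Behrend's spheres, together with the idea from~\cite{Yekhanin} of choosing $p$ by Chebotarev's theorem so that algebraic ratios have real lifts. The ratios are then combined at about the price of a single one. For graphs, the analogous phenomenon is the theorem of Gargano, K\"orner, and Vaccaro~\cite{GKV} and its coloring version due to Simonyi~\cite{Simonyi}. Our argument for this step uses shifted sums, as in zigzag-decodable codes~\cite{SG}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
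Deleting one vertex from each edge of a $4$-uniform hypergraph of girth at least seven keeps the edges distinct and creates no Berge cycle. We may therefore assume that $r\geq 4$. Apply Theorem~\ref{thm:caps} with $\eps/r$ to get a prime $p>p_0$. Given a large $n$, let $m$ be the largest prime with $rp^{4m}\leq n$. The ratio of consecutive primes tends to $1$, so $q=p^m$ satisfies $q=n^{1/4-o(1)}$. Theorem~\ref{thm:reduction} applies with $\alpha\geq q^{-\eps/r}$, and after adding isolated vertices it gives
$$\ex_r(n,7)\geq q^{5-\eps}=n^{5/4-\eps/4-o(1)}.\qedhere$$
\end{proof}

\subsection{Outline}

In Section~\ref{sec:hyper} we define the hypergraph and derive the equations satisfied by its cycles. In Section~\ref{sec:cycles} we solve these equations and prove Theorem~\ref{thm:reduction}. Section~\ref{sec:caps}, which can be read independently, contains the proof of Theorem~\ref{thm:caps}.

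\section{The Hypergraph}\label{sec:hyper}

Fix $r\geq 4$. The hypergraph will be $r$-partite, and each part will be assigned a slope. We first choose the slopes.

\subsection{Words and Slopes}

\begin{definition}
A {\em word} of length $\ell\geq 2$ is a sequence $(i_1,\ldots,i_\ell)$ of {\em letters} from $[r]$ such that $i_j\neq i_{j+1}$ for all $j$, where $i_{\ell+1}=i_1$. It is {\em balanced} if for all letters $a,b$, the pair $(i_j,i_{j+1})$ equals $(a,b)$ for as many indices $j$ as it equals $(b,a)$.
\end{definition}

For variables $\lambda_1,\ldots,\lambda_r$ and a word $(i_1,\ldots,i_\ell)$, put
$$\Delta=\sum_{j=1}^{\ell}\big(\lambda_{i_j}^2\lambda_{i_{j+1}}-\lambda_{i_j}\lambda_{i_{j+1}}^2\big).$$
The coefficient of $\lambda_a^2\lambda_b$ is the difference of the two counts in the definition. Hence $\Delta$ is a nonzero polynomial whenever the word is unbalanced. Finitely many nonzero polynomials are simultaneously nonzero at some integer point, so we can fix integers $\lambda_1,\ldots,\lambda_r$ with the following properties.
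\begin{enumerate}
\item[(S1)] The differences $\lambda_b-\lambda_a$, over ordered pairs of distinct letters $(a,b)$, are distinct and do not belong to $\{0,1,-1\}$.
\item[(S2)] $\Delta\neq 0$ for every unbalanced word of length at most six.
\end{enumerate}
Let $p_0\geq 3$ be so large that both properties hold modulo every prime $p>p_0$. In this section and the next, $p>p_0$ and $m>2p+2$ are primes, $q=p^m$, and the slopes are viewed in $\F_p\subseteq\F_q$. For a vector $t$ over $\F_q$, we write $\bar t$ for the vector obtained by raising each entry to the power $p$.

\subsection{Vertices and Edges}

For $a\in[r]$ let $v_a=(1,\lambda_a,\lambda_a^2)$. Any three of these vectors are linearly independent. For $u=(u_0,u_1,u_2)$ and $u'=(u_0',u_1',u_2')$ in $\F_q^3$, define
$$B(u,u')=u_0u_1'-u_1u_0'+u_0u_2'-2u_1u_1'+u_2u_0',\qquad \Phi(u,u')=\big(B(u,u'),\,B(u,\bar{u}')\big)\in\F_q^2.$$
The map $\Phi$ is additive in each argument, and
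\begin{equation}\label{eq:kappa}
\Phi(tv_a,t'v_b)=\kappa(a,b)\cdot\big(tt',\,t(t')^p\big),\qquad\text{where}\quad \kappa(a,b)=(\lambda_b-\lambda_a)+(\lambda_b-\lambda_a)^2.
\end{equation}
Since $\kappa(a,a)=0$, for each $a\in[r]$ the maps
\begin{equation}\label{eq:step}
(u,w)\longmapsto\big(u+tv_a,\ w+\Phi(u,tv_a)\big),\qquad t\in\F_q,
\end{equation}
form a free action of the additive group of $\F_q$ on $\F_q^3\times\F_q^2$. This action has $q^4$ orbits.

Let $\calH$ be the $r$-partite hypergraph whose $a$th part is the set of orbits of the $a$th action. Its edges are indexed by the points $(u,w)\in\F_q^3\times\F_q^2$, and the edge of a point consists of the $r$ orbits through it. Because $v_1$ and $v_2$ are independent, distinct points give distinct edges, and we identify the two. Thus $\calH$ has $rq^4$ vertices and $q^5$ edges.

Consider a Berge cycle $e_0,e_1,\ldots,e_\ell=e_0$ in $\calH$, and let $i_j$ be the part that contains its $j$th vertex. Consecutive vertices of the cycle are distinct and lie in a common edge, so $(i_1,\ldots,i_\ell)$ is a word. The edge $e_j$ is obtained from $e_{j-1}$ by applying~(\ref{eq:step}) with $a=i_j$ and some nonzero $t=t_j$. We call $t=(t_1,\ldots,t_\ell)$ the {\em step vector} of the cycle. Starting the cycle at another edge rotates both the word and the step vector. Associate with the word the space and the bilinear form
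$$W=\Big\{t\in\F_p^\ell \;\Big|\; \sum_{j}t_jv_{i_j}=0\Big\},\qquad \beta(t,t')=\sum_{j<k}\kappa(i_j,i_k)\,t_jt_k'.$$
Let $W_q$ be the span of $W$ over $\F_q$, which is the solution space of the same equations in $\F_q^\ell$. If the word has at least three different letters, then $\dim W=\ell-3$.

\begin{lemma}\label{lemma:equations}
The step vector $t$ of a Berge cycle in $\calH$ has nonzero entries, belongs to $W_q$, and satisfies
\begin{equation}\label{eq:cycle}
\beta(t,t)=\beta(t,\bar t)=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $e_0=(u,w)$. The first component returns to $u$ after $\ell$ steps, so $t\in W_q$. The total change of the second component is
$$0=\sum_{k}\Phi\Big(u+\sum_{j<k}t_jv_{i_j},\ t_kv_{i_k}\Big)=\Phi\Big(u,\sum_k t_kv_{i_k}\Big)+\sum_{j<k}\Phi(t_jv_{i_j},t_kv_{i_k}).$$
The first term on the right vanishes, and by~(\ref{eq:kappa}) the second equals $(\beta(t,t),\beta(t,\bar t))$.
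\end{proof}

\noindent
The conclusions of the lemma are preserved when $t$ is multiplied by a nonzero element of $\F_q$.

\section{Short Cycles vs. Caps}\label{sec:cycles}

We say that a step vector is {\em rational} if it is a scalar multiple of a vector with entries in $\F_p$. We show first that every short cycle through at least three parts has a rational step vector. Unbalanced and balanced words are handled separately.

\begin{lemma}\label{lemma:unbalanced}
If a Berge cycle of length at most six in $\calH$ has an unbalanced word, then its step vector is rational.
\end{lemma}

\begin{proof}
A word on two letters alternates and is balanced. So the word has at least three letters, and $\dim W=\ell-3\leq 3$.

\begin{claim}
The quadratic form $t\mapsto\beta(t,t)$ is nondegenerate on $W$.
\end{claim}

\begin{proof}
Write $\mu_j=\lambda_{i_j}$, $c_j=\mu_j-\mu_{j+1}$, and $s_j=\mu_j+\mu_{j+1}$, with indices taken cyclically. All the $c_j$ are nonzero, so $\langle x,y\rangle=\sum_j c_jx_jy_j$ is a nondegenerate form on $\F_p^\ell$. Change variables by $x_j=t_1+\cdots+t_j$, and put $x_0=0$. The space $W$ is defined by $\sum_j t_j=\sum_j\mu_jt_j=\sum_j\mu_j^2t_j=0$. By summation by parts, these equations become
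$$x_\ell=0,\qquad\langle x,\mathbf 1\rangle=0,\qquad\langle x,s\rangle=0,$$
where $\mathbf 1$ is the all-one vector. For $t\in W$ we have
$$\sum_{j<k}(\mu_k-\mu_j)^2t_jt_k=\Big(\sum_j t_j\Big)\Big(\sum_j\mu_j^2t_j\Big)-\Big(\sum_j\mu_jt_j\Big)^2=0,$$
and therefore
$$\beta(t,t)=\sum_{j<k}(\mu_k-\mu_j)t_jt_k=\sum_j\mu_jt_j(x_{j-1}+x_j)=\sum_j\mu_j(x_j^2-x_{j-1}^2)=\langle x,x\rangle.$$
Telescoping gives $\langle\mathbf 1,\mathbf 1\rangle=\langle\mathbf 1,s\rangle=0$ and $\langle s,s\rangle=\Delta$, which is nonzero by (S2). Hence the radical of $\{\mathbf 1,s\}^\perp$, which is its intersection with the span of $\mathbf 1$ and $s$, is spanned by $\mathbf 1$. The equation $x_\ell=0$ defines a complement to this radical, and the claim follows.
\end{proof}

The step vector $t$ is a nonzero zero of this form, so $\dim W\geq 2$. If $\dim W=2$, then the projective zeros of the form are defined over $\F_{p^2}$. Since $m$ is odd, those defined over $\F_q$ are defined over $\F_p$, and $t$ is rational.

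Suppose that $\dim W=3$. A smooth conic over a finite field has a point, and hence a parametrization. That is, $W$ has a basis $w_0,w_1,w_2$ such that the zeros of the form in $W_q$ are the multiples of $w_2$ and of the vectors $w_0+\theta w_1+\theta^2w_2$ with $\theta\in\F_q$. In the first case $t$ is rational. In the second, the equation $\beta(t,\bar t)=0$ says that $\theta$ is a root of
$$\sum_{g,h=0}^{2}\beta(w_g,w_h)\,T^{g+ph}\in\F_p[T].$$
The nine exponents are distinct and $\beta$ is not identically zero on $W$, so this polynomial is nonzero. Its degree is at most $2p+2<m$. As $m$ is prime, every element of $\F_q\setminus\F_p$ has degree $m$ over $\F_p$. Thus $\theta\in\F_p$, and $t$ is rational.
\end{proof}

\begin{lemma}\label{lemma:balanced}
If a Berge cycle of length at most six in $\calH$ has a balanced word with at least three different letters, then its step vector is rational.
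\end{lemma}

\begin{proof}
We start by listing the possible words. Consider the graph on the letters of the word whose edges are the pairs $\{i_j,i_{j+1}\}$. It is connected, and the word traverses each of its edges at least twice, so it has at most three edges and at most four vertices.

If there are four letters, then the graph is a path or a star, and each edge is traversed once in each direction. Up to rotation, the word is then $(a,b,a,c,d,c)$ or $(a,b,a,c,a,d)$. If there are three letters, then their vectors are independent, so the steps made with each letter sum to zero. Steps are nonzero, so each letter occurs at least twice, and hence exactly twice. The word $(a,b,c,a,b,c)$ is unbalanced, so after a rotation our word begins with $a,b,a$. It must then be $(a,b,a,c,b,c)$.

Set $k=4$ for the word $(a,b,a,c,a,d)$, and $k=5$ for the other two. In all three cases, $i_{j-1}=i_{j+1}$ for both $j=2$ and $j=k$, and the ordered pairs $(i_1,i_2)$ and $(i_{k-1},i_k)$ are different. For $j\in\{2,k\}$, let $f_j\in W$ be the vector with $1$ in position $j-1$, with $-1$ in position $j+1$, and with $0$ elsewhere. Since $\kappa(a,a)=0$ for every letter $a$, every $y\in\F_q^6$ satisfies
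\begin{equation}\label{eq:dipole}
\beta(f_j,y)=\kappa(i_{j-1},i_j)\,y_j,\qquad \beta(y,f_j)=-\kappa(i_j,i_{j-1})\,y_j.
\end{equation}
Both $f_2$ and $f_k$ vanish in positions $2$ and $k$, so $\beta$ vanishes on their span.

Scale the step vector so that $t_2=1$. The second coordinate is then not identically zero on $W$, so there is $w\in W$ with $w_2=1$. The vectors $w,f_2,f_k$ form a basis of $W$, and
$$t=w+Xf_2+Yf_k$$
for some $X,Y\in\F_q$. In particular, $w_k=t_k\neq 0$. Put $\delta=\lambda_{i_2}-\lambda_{i_1}$ and $\delta'=\lambda_{i_k}-\lambda_{i_{k-1}}$, and let
$$P=\delta(1+\delta)X+w_k\delta'(1+\delta')Y,\qquad R=\delta(1-\delta)X+w_k\delta'(1-\delta')Y.$$
By~(\ref{eq:dipole}), the two equations in~(\ref{eq:cycle}) read
$$\beta(w,w)+P+R=0,\qquad\beta(w,w)+P+R^p=0.$$
It follows that $R\in\F_p$, and then that $P\in\F_p$. The linear map $(X,Y)\mapsto(P,R)$ is defined over $\F_p$, and its determinant $2w_k\delta\delta'(\delta-\delta')$ is nonzero by (S1). Hence $X,Y\in\F_p$, as required.
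\end{proof}

It remains to consider the cycles that meet only two parts.

\begin{lemma}\label{lemma:two}
If a Berge cycle of length at most six in $\calH$ has a word with only two different letters, then its length is six and $t_5/t_3\in\F_p$.
\end{lemma}

\begin{proof}
The word alternates between two letters $a=i_1$ and $b=i_2$. Put $\delta=\lambda_b-\lambda_a$, so that $\kappa(a,b)=\delta(1+\delta)$ and $\kappa(b,a)=-\delta(1-\delta)$. Since $v_a$ and $v_b$ are independent, the steps in odd positions sum to zero, and so do those in even positions. This excludes $\ell=2$. If $\ell=4$, then $t=(t_1,t_2,-t_1,-t_2)$ and $\beta(t,t)=2\delta t_1t_2\neq 0$, contrary to~(\ref{eq:cycle}).

So $\ell=6$. For $t,t'\in W_q$, the two zero sums give
$$\beta(t,t')=\kappa(a,b)\,(t_5t_6'-t_3t_2')+\kappa(b,a)\,(t_2t_3'-t_6t_5').$$
In particular, $0=\beta(t,t)=2\delta(t_5t_6-t_2t_3)$, so we can write $\theta=t_5/t_3=t_2/t_6$. The second equation in~(\ref{eq:cycle}) now factors as
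\begin{equation}\label{eq:factor}
0=\beta(t,\bar t)=\delta\,(\theta-\theta^p)\big((1+\delta)\,t_3t_6^p-(1-\delta)\,t_6t_3^p\big).
\end{equation}
Suppose that the last factor vanishes. Then $(t_6/t_3)^{p-1}=\eta$, where $\eta=(1-\delta)/(1+\delta)$ belongs to $\F_p\setminus\{0,1\}$ by (S1). Raising this to the power $1+p+\cdots+p^{m-1}$ gives $\eta^m=1$. This is impossible, because $m$ is coprime to $p-1$. Hence $\theta^p=\theta$.
\end{proof}

We now use the cap to remove all the cycles found above.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Identify $\F_q$ with $\F_p^m$ as a vector space over $\F_p$, and let $C\subseteq\F_q$ be a cap of size $\alpha q$. For $g\in[r]$ define $\varphi_g(u)=u_1-\lambda_gu_0$, so that $\varphi_g(tv_a)=(\lambda_a-\lambda_g)t$. For $z_1,\ldots,z_r\in\F_q$, let
$$U=\{u\in\F_q^3\mid \varphi_g(u)\in C+z_g\text{ for all }g\in[r]\}.$$
If the $z_g$ are uniform and independent, then the expected size of $U$ is $\alpha^rq^3$. Fix a choice with $|U|\geq\alpha^rq^3$, and keep only the edges $(u,w)$ of $\calH$ with $u\in U$. At least $\alpha^rq^5$ edges remain, and the values of each $\varphi_g$ on them lie in a cap.

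Assume that the remaining edges contain a Berge cycle of length at most six. Suppose first that its word has only two letters, $a=i_1$ and $b=i_2$. The value of $\varphi_b$ does not change in the even steps, and it changes by $(\lambda_a-\lambda_b)t_j$ in the odd steps $j=1,3,5$. These three changes are nonzero and sum to zero, so $\varphi_b$ takes three distinct values on the cycle. By Lemma~\ref{lemma:two} the values are collinear over $\F_p$, a contradiction.

Otherwise, Lemmas~\ref{lemma:unbalanced} and~\ref{lemma:balanced} give $t_2/t_1\in\F_p$. Let $g$ be a letter other than $i_1$ and $i_2$. The values of $\varphi_g$ on $e_0,e_1,e_2$ are collinear over $\F_p$, and the middle one differs from the other two. They lie in a cap, so the first and the last coincide:
$$(\lambda_{i_1}-\lambda_g)t_1+(\lambda_{i_2}-\lambda_g)t_2=0.$$
As $r\geq 4$, this holds for two different letters $g$. Subtracting the two equations gives $t_1+t_2=0$, and then $\lambda_{i_1}=\lambda_{i_2}$, again a contradiction.
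\end{proof}

\begin{remark}
To reach the exponent $4/3$, one would like to drop the coordinate $u_2$. However, a bilinear form $B$ on a plane with $B(v,v)=0$ in three different directions is alternating. In that case $\kappa(b,a)=-\kappa(a,b)$, and the last factor in~(\ref{eq:factor}) becomes a multiple of $t_3t_6^p-t_6t_3^p$, which vanishes whenever $t_6/t_3\in\F_p$. The ratio $\theta$ is then unrestricted, and our argument does not remove the resulting hexagons.
\end{remark}

\section{A Lower Bound on the Size of Caps}\label{sec:caps}

For $\theta\in\F_p\setminus\{0,1\}$, a {\em $\theta$-triple} in a vector space over $\F_p$ is a solution $(x,y,z)$ of~(\ref{eq:triple}). It is {\em trivial} if $x=y$, in which case all three points coincide. In a {\em random} $\theta$-triple, $x$ and $y$ are uniform and independent. We first find, for each $\theta$, a coloring under which very few $\theta$-triples are monochromatic. We then amplify it to a coloring under which only the trivial ones are, and finally merge the colorings of the different ratios.

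\subsection{Colorings with Few Monochromatic Triples}

\begin{lemma}\label{lemma:local}
For every $A>0$ there are arbitrarily large primes $p$ with the following property. For every $\theta\in\F_p\setminus\{0,1\}$ there are integers $h\geq 1$ and $k\geq 2$, and a coloring of $\F_p^h$ with at most $k$ colors, under which a random $\theta$-triple is monochromatic with probability at most $k^{-A}$.
\end{lemma}

We need a few preliminaries. The Euclidean ball of radius $R$ in $\R^K$ has volume at most $(18R^2/K)^{K/2}$, which for fixed $R$ decays faster than any exponential in $K$. For $x\in\F_p$, represented in $\{0,\ldots,p-1\}$, let $\tau(x)=x/p\in[0,1)$. The {\em $H$-cell} of $x$ is $\lfloor H\tau(x)\rfloor$. Suppose that $x_j$ and $x_j'$ have the same $H$-cell for every $j$, and that the integers $n_j$ satisfy $\sum_j|n_j|\leq H$. Then
\begin{equation}\label{eq:lift}
\sum_jn_j(x_j-x_j')=0\ \text{ in }\F_p\quad\Longrightarrow\quad\sum_jn_j\big(\tau(x_j)-\tau(x_j')\big)=0\ \text{ in }\R,
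\end{equation}
because the second sum is an integer of absolute value smaller than $1$. We also use the following form of Weyl's criterion.

\begin{claim}\label{claim:weyl}
Let $\Omega\subseteq\R^K$ be compact, and let $\gamma>\vol(\Omega)$. There is an integer $N=N(\Omega,\gamma)$ for which the following holds, for every prime $p$ and every $h$. If the linear forms $\xi_1,\ldots,\xi_K:\F_p^h\to\F_p$ satisfy no relation $\sum_jn_j\xi_j=0$ with integers $0<\max_j|n_j|\leq N$, then for a uniform $d\in\F_p^h$,
$$\Pr\big[\big(\tau(\xi_j(d))\big)_{j\leq K}\in\Omega+\Z^K\big]\leq\gamma.$$
\end{claim}

\begin{proof}
The image of $\Omega$ in the torus $\R^K/\Z^K$ is closed and has measure smaller than $\gamma$. Its indicator function is therefore bounded above by a real trigonometric polynomial with constant term at most $\gamma$. Let $N$ bound the entries of its frequencies. By the assumption on the forms, every nonconstant term of the polynomial has mean zero at the given random point.
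\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:local}]
We give one coloring for the ratios that satisfy no small polynomial equation, and another for the rest. All constants are fixed before $p$ is chosen.

\medskip\noindent{\bf Generic ratios.}
Choose $K$ so large that the ball $\Omega$ of radius $4$ about the origin in $\R^K$ has volume smaller than $k^{-A}$, where $k=14^{K+1}K^2$. Let $N=N(\Omega,k^{-A})$. Define integer polynomials by
$$P_0=0,\qquad P_1=1,\qquad P_{j+1}=(8T-4)P_j-P_{j-1}.$$
For $j\geq 1$ the degree of $P_j$ is $j-1$. So the sums $\sum_{j=1}^Kn_jP_j$ with integers $0<\max_j|n_j|\leq N$ form a finite set $\calP$ of nonzero polynomials.

Suppose that $\theta\in\F_p$ is not a root of any member of $\calP$. For $x\in\F_p$, put $X_j=\tau(P_j(\theta)x)$ and $X=(X_1,\ldots,X_K)$. Let $M$ be the symmetric $K\times K$ matrix with $1/2$ on the diagonal, $1/8$ next to the diagonal, and $0$ elsewhere. Its eigenvalues lie in $[1/4,3/4]$. Color $x$ by the $14$-cells of $P_j(\theta)x$ for $1\leq j\leq K+1$, together with $\lfloor\|X\|^2\rfloor$ and $\lfloor X^{\top}MX\rfloor$. This uses at most $k$ colors.

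Let $(x,y,z)$ be a monochromatic $\theta$-triple. Define $Y_j,Z_j,Y,Z$ in the same way, and put $E_j=Y_j-X_j$ and $E=Y-X$. We have $z-x=\theta(y-x)$ and $8TP_j=P_{j-1}+4P_j+P_{j+1}$, so~(\ref{eq:lift}) gives
$$8(Z_j-X_j)=E_{j-1}+4E_j+E_{j+1}\qquad(1\leq j\leq K),$$
where $E_0=0$. Thus $Z$ agrees with $Z'=X+ME$ except in the last entry, where the two differ by at most $1/8$. Consequently $\|Z\|^2-\|Z'\|^2<1$. Expanding $Y=X+E$ and $Z'=X+ME$, and then using the last two parts of the color, we obtain
$$\frac{3}{16}\|E\|^2\leq E^{\top}(M-M^2)E=\big(\|X\|^2-\|Z'\|^2\big)+\big(Y^{\top}MY-X^{\top}MX\big)<3.$$
Hence $E\in\Omega$. Since $E_j\equiv\tau(P_j(\theta)(y-x))\pmod 1$ and $y-x$ is uniform, Claim~\ref{claim:weyl} shows that a random $\theta$-triple is monochromatic with probability at most $k^{-A}$.

\medskip\noindent{\bf Ratios with a real lift.}
Let $\calF$ be the finite set of nonconstant irreducible factors in $\Z[T]$ of the members of $\calP$. Fix $f=\sum_{j=0}^Da_jT^j\in\calF$, of degree $D$, and suppose that $f$ has a real root $s\notin\{0,1\}$. Put
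$$H=\max\Big(2,\sum_j|a_j|\Big),\qquad R^2=\frac{|s|+|1-s|}{|s(1-s)|}.$$
Let $G$ be the companion matrix that maps $(E_0,\ldots,E_{D-1})$ to $(E_1,\ldots,E_{D-1},-\sum_{j<D}a_jE_j/a_D)$. As $s$ is an eigenvalue of $G$, there is a unit vector $\omega\in\R^D$ with $\omega^{\top}G=s\omega^{\top}$. For an integer $h$, let
$$\Omega_f=\Big\{\big(E^{(1)},\ldots,E^{(h)}\big)\in(\R^D)^h\;\Big|\;\sum_l\big(\omega^{\top}E^{(l)}\big)^2\leq R^2,\ \ \|E^{(l)}\|\leq\sqrt D\text{ for all }l\Big\}.$$
Its volume is at most $(18R^2/h)^{h/2}(2\sqrt D)^{(D-1)h}$. We can therefore fix $h$ so large that this volume is smaller than $k_f^{-A}$, where $k_f=H^{Dh}Dh$. Let $N_f=N(\Omega_f,k_f^{-A})$.

Suppose that $\theta\in\F_p$ is a root of $f$. For $x\in\F_p^h$, put
$$X^{(l)}=\big(\tau(\theta^jx_l)\big)_{0\leq j<D}\in\R^D,\qquad \psi(x)=\big(\omega^{\top}X^{(l)}\big)_{l\leq h}\in\R^h.$$
Color $x$ by the $H$-cells of all the elements $\theta^jx_l$ with $0\leq j<D$, together with $\lfloor\|\psi(x)\|^2\rfloor$. This uses at most $k_f$ colors. If $(x,y,z)$ is a monochromatic $\theta$-triple, then~(\ref{eq:lift}) gives $Z^{(l)}-X^{(l)}=G(Y^{(l)}-X^{(l)})$ for every $l$. Hence $\psi(z)=(1-s)\psi(x)+s\psi(y)$, and
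$$s(1-s)\,\|\psi(y)-\psi(x)\|^2=(1-s)\big(\|\psi(x)\|^2-\|\psi(z)\|^2\big)+s\big(\|\psi(y)\|^2-\|\psi(z)\|^2\big).$$
It follows that $\|\psi(y)-\psi(x)\|\leq R$, so $(Y^{(l)}-X^{(l)})_{l\leq h}\in\Omega_f$.

Every nonzero integer polynomial $g$ of degree smaller than $D$ is coprime to $f$ over the rationals. So some combination of $f$ and $g$ with coefficients in $\Z[T]$ is a nonzero integer. If $p$ is large enough, it follows that $g(\theta)\neq 0$ for all such $g$ whose coefficients are at most $N_f$ in absolute value. Claim~\ref{claim:weyl} then applies to the $Dh$ forms $d\mapsto\theta^jd_l$, and a random $\theta$-triple is monochromatic with probability at most $k_f^{-A}$.

\medskip\noindent{\bf The choice of the prime.}
Let $L\subseteq\mathbb C$ be the splitting field of $\calF$ over the rationals. By Chebotarev's density theorem (see~\cite{SL}), there are infinitely many primes whose Frobenius class in the Galois group of $L$ is the class of complex conjugation. Let $p$ be a sufficiently large one. For each $f\in\calF$, the number of roots of $f$ in $\F_p$ then equals the number of its complex roots fixed by conjugation, that is, the number of its real roots.

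Let $\theta\in\F_p\setminus\{0,1\}$. If $\theta$ is not a root of any member of $\calP$, we use the first coloring. Otherwise, as $p$ is large, $\theta$ is a root of some $f\in\calF$, and so $f$ has a real root $s$. We cannot have $s\in\{0,1\}$, since $f$ would then be $\pm T$ or $\pm(T-1)$. The second coloring therefore applies.
\end{proof}

\subsection{Avoiding All Ratios}

Call a coloring {\em $\theta$-proper} if all its monochromatic $\theta$-triples are trivial.

\begin{lemma}\label{lemma:amplify}
Suppose that $k\geq 2$, and that under some coloring of $\F_p^h$ with at most $k$ colors a random $\theta$-triple is monochromatic with probability at most $k^{-A}$. Then for every $n$, the space $\F_p^n$ has a $\theta$-proper coloring with at most $k\,p^{2n/A}$ colors.
\end{lemma}

\begin{proof}
Let $J$ be the least integer with $k^{AJ}>p^{2n}$, so that $k^J\leq k\,p^{2n/A}$. Choose $J$ affine maps from $\F_p^n$ to $\F_p^h$ uniformly and independently, and color each point by the list of the colors of its images. Each map sends a given nontrivial $\theta$-triple to a random $\theta$-triple. So the given triple is monochromatic with probability at most $k^{-AJ}<p^{-2n}$. There are fewer than $p^{2n}$ nontrivial triples, so for some choice of the maps none of them is monochromatic.
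\end{proof}

Taking the product of these colorings over all ratios would multiply the exponent $2/A$ by $p-2$. The next lemma loses only a factor of four.

\begin{lemma}\label{lemma:merge}
Let $\theta_1,\ldots,\theta_s\in\F_p\setminus\{0,1\}$, and suppose that for each $i$ the space $\F_p^n$ has a $\theta_i$-proper coloring with at most $K$ colors. Then $\F_p^{ns^4}$ has a coloring with at most $K^{4s^4}$ colors that is $\theta_i$-proper for all $i$ simultaneously.
\end{lemma}

\begin{proof}
Denote the given colorings by $\chi_i:\F_p^n\to\Z/K\Z$. View a point $x\in\F_p^{ns^4}$ as an array of blocks $x_a\in\F_p^n$ indexed by $a\in[s^2]^2$. Put $g_i=(i,i^2)$. Color $x$ by the list of the values
$$\chi(x)_c=\sum_{j=1}^{s}\chi_j(x_{c-g_j})\in\Z/K\Z,\qquad c\in[2s^2]^2,$$
where a term is omitted if its index lies outside the array.

Let $(x,y,z)$ be a nontrivial $\theta_i$-triple, and let $S$ be the nonempty set of indices $a$ with $x_a\neq y_a$. Outside $S$ the blocks of all three points agree. The linear function $\ell(a)=2ia_1-a_2$ satisfies $\ell(g_j)=i^2-(i-j)^2$, so $\ell(g_i)>\ell(g_j)$ for all $j\neq i$. Choose $a\in S$ that maximizes $\ell$, and put $c=a+g_i$. For $j\neq i$ we have $\ell(c-g_j)>\ell(a)$, and hence $c-g_j\notin S$. So the sums $\chi(x)_c$, $\chi(y)_c$, and $\chi(z)_c$ agree in every term other than the $i$th. Their $i$th terms are the colors under $\chi_i$ of the nontrivial $\theta_i$-triple $(x_a,y_a,z_a)$, and these are not all equal. Thus $(x,y,z)$ is not monochromatic.
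\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:caps}]
Let $A=10/\eps$, and take any odd prime $p$ provided by Lemma~\ref{lemma:local}. Let $k$ be the largest of the numbers of colors in that lemma over the $s=p-2$ ratios. Given $m$, put $n=\lfloor m/s^4\rfloor$. By Lemmas~\ref{lemma:amplify} and~\ref{lemma:merge}, the space $\F_p^{ns^4}$ has a coloring with at most $(k\,p^{2n/A})^{4s^4}$ colors that is $\theta$-proper for every $\theta\in\F_p\setminus\{0,1\}$. Each color class is a cap, and the largest one has size at least
$$k^{-4s^4}\,p^{(1-8/A)ns^4}=p^{(1-0.8\eps)m-O(1)},$$
where the implied constant does not depend on $m$. For large $m$ this is at least $p^{(1-\eps)m}$. Embedding $\F_p^{ns^4}$ in $\F_p^m$ completes the proof.
\end{proof}

\end{document}
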